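\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\newcommand{\A}{{\mathbb A}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\OS}{{\mathcal O}_S}
\newcommand{\cX}{{\mathcal X}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\g}{{\mathfrak g}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\ad}{ad}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}
\title[Lifting Entire Curves and Integral Sets]{Lifting Entire Curves and
Integral Sets to Principal Bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We give a short proof of Winkelmann's theorem on lifting entire curves
and integral sets to principal bundles. The only arithmetic finiteness
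theorem used is the finiteness of the ideal class group.
\end{abstract}
\maketitle

\section{Survey}
Conjectures going back to Lang and Vojta predict that a variety over a
number field carries many entire curves precisely when it has many
integral points over some finite extension. One can test this by asking
whether both kinds of objects respond alike to geometric constructions.
For principal bundles the answer is the main theorem of Winkelmann's
article \cite{W}. This note gives a short proof of that theorem.

\subsection{Fiber bundles}
Algebraic groups are assumed neither linear nor connected. A bar over a
set of points denotes its Zariski closure.

\begin{theorem}[{\cite[Theorem 1.2]{W}}]\label{main}
Let $K$ be a number field, and let $\pi:E\to X$ be a principal bundle
over a $K$-variety $X$ under an algebraic $K$-group $G$.
\begin{itemize}
\item[a)] Each holomorphic map $f:\C\to X(\C)$ equals $\pi\circ F$ for
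some holomorphic map $F:\C\to E(\C)$. If $G$ is connected, one can
also achieve
\[
\overline{F(\C)}=\pi^{-1}\bigl(\overline{f(\C)}\bigr).
\]
\item[b)] Suppose that $\pi$ is Zariski locally trivial. For each integral
set $R\subset X(K)$ there are a finite extension $K'/K$ and an integral
set $R'\subset E(K')$ with
\[
\pi(R')=R\qquad\text{and}\qquad
\overline{R'}=\pi^{-1}\bigl(\overline{R}\bigr).
\]
\end{itemize}
\end{theorem}

{\sl Remarks.}
\begin{enumerate}
\item Our proof of a) only needs the data to be defined over $\C$.
\item If the local trivializations are defined over $K$, our field $K'$
depends on $G$ alone. It is any field of definition for the subgroups in
Lemma~\ref{chain} and Proposition~\ref{gamma}. We do not try to make
$K'$ minimal, so the remark in \cite{W} on when one may take $K'=K$ is
not addressed.
\end{enumerate}

\subsection{Groups}
When $X$ is a point, part b) gives the following well-known fact, which
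we do not assume.

\begin{corollary}
An algebraic group over a number field acquires a Zariski dense integral
set over a finite extension.
\end{corollary}

\subsection{The method and its sources}
In \cite{W} a first lift of $f$ comes from Grauert's Oka principle. It is
made dense by means of a surjection $\C^N\to G$, two trivializations over
an \'etale cover, and infinitely many discrete sets, each found by a
maximality argument. We keep Winkelmann's idea of correcting a first
lift by interpolation. However, the exponential map and a single sequence
of points suffice. The sequence is chosen by the determinant induction
familiar from interpolation theory. The first lift comes from the
classical argument with a holomorphic connection in the sense of
Atiyah~\cite{At}.

The proof of b) in \cite{W} compares Weil functions on base, fiber and
total space, embeds $G$ in $GL_n$, and applies Borel's finiteness theorem
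for adelic double cosets. Density is obtained from N\'eron--Tate heights
and a decomposition of $G$. We use none of these. Instead we factor $\pi$
as
\[
E\longrightarrow E/B\longrightarrow X,
\]
where $B$ is built from copies of $G_a$ and $G_m$ and $G/B$ is complete.
Integral points lift through the second map by properness, and through
the first as soon as the ring of $S$-integers is principal. Reduction to
a Borel subgroup by properness is a standard device for semisimple groups
over Dedekind rings; see Harder~\cite{Ha}. Here the same step also
disposes of the abelian part and the component group of $G$.

For density we translate by a finitely generated dense subgroup, which
the $p$-adic exponential map provides for all $G$ at once. Choosing
algebraic points in a $p$-adic chart is the method by which Amerik,
Bogomolov and Rovinsky \cite{ABR} reprove potential density for abelian
varieties.

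The closest recent work is the appendix of \cite{BJ}. It extends the
Chevalley--Weil theorem to torsors under algebraic groups, even over
stacks, and it too uses integral models and Chevalley's structure
theorem. Our proof needs no form of the Chevalley--Weil theorem.

\subsection{Conventions}
Varieties are reduced, separated and of finite type, but may be
reducible. Zariski closures are taken over an algebraically closed field
unless stated otherwise. Principal bundles carry a right action and are
\'etale locally trivial. In particular $\pi$ is an open map, and
$E(\C)\to X(\C)$ is locally trivial as a holomorphic bundle.

Both parts of the theorem use the following observation.

\begin{lemma}\label{closure}
If $A\subset E$ is any set of points and $\Gamma\subset G$ is Zariski
dense, then
$\overline{A\cdot\Gamma}=\pi^{-1}\bigl(\overline{\pi(A)}\bigr)$.
\end{lemma}
\begin{proof}
For $a\in A$ the set $a\cdot\Gamma$ is dense in the fiber through $a$.
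So $A\cdot\Gamma$ and $\pi^{-1}(\pi(A))$ have the same closure. Taking
preimages under an open continuous map commutes with taking closures.
\end{proof}

\section{Entire curves}
This section proves part a). We first construct some lift.

\begin{proposition}\label{section}
Every holomorphic principal bundle $P\to\C$ under a complex Lie group $G$
has a holomorphic section.
\end{proposition}
\begin{proof}
The $G$-invariant holomorphic vector fields on $P$ are the sections of
the vector bundle $TP/G$ over $\C$, which fits into an exact sequence
\[
0\to\ad P\to TP/G\to T\C\to 0.
\]
Coherent analytic sheaves on $\C$ have vanishing $H^1$ (Cartan's
Theorem~B). Hence $\partial/\partial z$ lifts to an invariant holomorphic
vector field $\xi$ on $P$.

Call a local section $s$ flat if $s'(z)=\xi(s(z))$. Solving this
differential equation gives a flat section $s$ on a small disc around any
given point. By invariance all $s\cdot g$ with $g\in G$ are flat. By
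uniqueness of solutions, each flat germ over the disc belongs to exactly
one of them. Thus the flat germs form a covering space of $\C$. It has a
global section because $\C$ is simply connected.
\end{proof}

The next proposition accounts for the density assertion.

\begin{proposition}\label{graph}
Let $\Phi$ be a holomorphic map from $\C\times\C^d$ to a complex algebraic
variety, and let $Z$ be the Zariski closure of its image. Then there is
a holomorphic map $h:\C\to\C^d$ such that the points $\Phi(z,h(z))$,
$z\in\C$, are Zariski dense in $Z$.
\end{proposition}
\begin{proof}
By the identity theorem $Z$ is irreducible. We may assume that it is not
a point. Choose a non-empty affine open set $U\subset Z$ and a vector
space basis $p_1,p_2,\ldots$ of $\C[U]$. The set $\Omega=\Phi^{-1}(U)$
is the complement of a proper analytic subset, so it is connected and
dense. Since $\Phi(\Omega)$ is Zariski dense in $U$, the holomorphic
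functions $q_i=p_i\circ\Phi$ on $\Omega$ are linearly independent.

Put $z_0=0$ and $\Delta_0=1$. For $n\ge1$ we successively choose
$a_n=(z_n,v_n)\in\Omega$ with
\[
|z_n|>|z_{n-1}|+1\qquad\text{and}\qquad
\Delta_n:=\det\bigl(q_i(a_j)\bigr)_{1\le i,j\le n}\ne0 .
\]
To see that this is possible, regard $\Delta_n$ as a function of $a_n$.
It is a linear combination of $q_1,\ldots,q_n$ in which $q_n$ has
coefficient $\Delta_{n-1}\ne0$. So it does not vanish identically on any
non-empty open subset of $\Omega$.

Since $\Delta_n\ne0$, no non-zero linear combination of $p_1,\ldots,p_n$
vanishes at all of $\Phi(a_1),\ldots,\Phi(a_n)$. As $n$ is arbitrary, the
points $\Phi(a_j)$ are Zariski dense in $U$, hence in $Z$. Finally, the
$z_n$ are distinct and tend to infinity, and the values of an entire
function on such a sequence can be prescribed freely
(\cite[Theorem~15.13]{Ru}). Take $h$ with $h(z_n)=v_n$ for all $n\ge1$.
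\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}\,a)]
Proposition~\ref{section}, applied to $f^*E$, gives a holomorphic lift
$F_0$ of $f$. Now let $G$ be connected, with complex Lie algebra
$\g\simeq\C^d$, and define
\[
\Phi:\C\times\g\to E(\C),\qquad \Phi(z,v)=F_0(z)\cdot\exp(v).
\]
The set $\exp(\g)$ contains a Euclidean neighbourhood of the identity, so
it is Zariski dense in $G$. By Lemma~\ref{closure} the image of $\Phi$
has Zariski closure $\pi^{-1}\bigl(\overline{f(\C)}\bigr)$. Take
$F(z)=\Phi(z,h(z))$ with $h$ as in Proposition~\ref{graph}.
\end{proof}

\section{Integral sets}
Let $S$ denote a finite set of places of $K$ containing the archimedean
ones, and $\OS$ the ring of $S$-integers. A \emph{model} of a $K$-variety
$X$ is a separated $\OS$-scheme $\cX$ of finite type with generic fiber
$X$. Then $\cX(\OS)\subset X(K)$. We keep the name $\cX$ when $S$ is
enlarged. ``For $S$ large'' means for all $S$ containing a suitable
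finite set.

We use the usual facts on \emph{spreading out}
(\cite[Theorem~3.2.1]{Po}). For $S$ large, a finite commutative diagram
of $K$-varieties extends to a commutative diagram of models, and those of
its arrows which are proper, smooth, surjective or isomorphisms remain so.
Two such extensions are isomorphic for $S$ large.

In particular, a principal bundle $V\to W$ with group $Q=G_a$ or $G_m$
extends to a principal bundle of models. Indeed, an invariant morphism
$V\to W$ is a principal bundle exactly if it is smooth and surjective and
the action induces an isomorphism $V\times Q\to V\times_WV$.

\begin{definition}
A set $R\subset X(K)$ is integral if $R\subset\cX(\OS)$ for $S$ large.
\end{definition}

This does not depend on the model. It also agrees with the definition
used in \cite{W} (compare \cite[Proposition~1.4.7]{V}). There $X$ is the
complement of an effective Cartier divisor $D$ in a complete variety, and
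a Weil function $\lambda_D$ has to satisfy $\lambda_{D,v}\le0$ on $R$ for
all $v$ outside a finite set. Spread out the complete variety and $D$.
Outside a finite set of places independent of $x\in X(K)$, the number
$\lambda_{D,v}(x)$ is a positive multiple of the intersection number of
$x$ with the model of $D$ at $v$. So both definitions say that, for $S$
large, the points of $R$ avoid the model of $D$.

\section{Fibrations}
Let $H\subset I\subset G$ be closed subgroups. The quotients $G/H$ and
$G/I$ exist as varieties, and in characteristic zero $G\to G/I$ is smooth
and surjective (\cite[Exp.~VI$_{\mathrm A}$, \S3]{SGA}). The pull-back of
$G/H\to G/I$ along this map is the projection $G\times I/H\to G$.
Therefore $G/H\to G/I$ is proper if $I/H$ is complete, and it is an
$I/H$-principal bundle if $H$ is normal in $I$.

\begin{lemma}\label{chain}
After a finite extension of $K$, the group $G$ has closed $K$-subgroups
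\[
\{1\}=B_0\subset B_1\subset\ldots\subset B_m
\]
such that $G/B_m$ is complete and each $B_{j-1}$ is normal in $B_j$, with
quotient $K$-isomorphic to $G_a$ or $G_m$.
\end{lemma}
\begin{proof}
It suffices to find these over an algebraic closure $\bar K$. By
Chevalley's theorem (\cite[Theorem~1.1]{Co}) the identity component $G^0$
has a connected linear normal subgroup $L$ such that $G^0/L$ is an
abelian variety. Then $G/L$ is complete. Let $B_m$ be a Borel subgroup of
$L$. Since $L/B_m$ is complete (\cite[11.1]{Bo}), the map $G/B_m\to G/L$
is proper, and so $G/B_m$ is complete. Like every connected solvable
linear group over $\bar K$, the group $B_m$ has a series of the required
kind (\cite[10.5 and 15.4]{Bo}).
\end{proof}

\begin{proposition}\label{lift}
Suppose that $\pi:E\to X$ is Zariski locally trivial over $K$, and that
$G$ has subgroups as in Lemma~\ref{chain} over $K$. Extend $\pi$ to a
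morphism of models $\cE\to\cX$. Then $\cE(\OS)\to\cX(\OS)$ is surjective
for $S$ large.
\end{proposition}
\begin{proof}
The variety $E$ is glued from pieces $U_i\times G$, where the $U_i$ form
an open cover of $X$ and the transition functions act by left
multiplication. The same functions glue the pieces $U_i\times G/B_j$ to
a variety $E_j$. This factors $\pi$ as
\[
E=E_0\to E_1\to\ldots\to E_m\to X.
\]
Each $E_{j-1}\to E_j$ is a principal bundle under $B_j/B_{j-1}$, that is,
under $G_a$ or $G_m$. Over $U_i$ the last arrow is the projection
$U_i\times G/B_m\to U_i$. Hence it is proper, and it is surjective on
$K$-points.

For $S$ large the tower spreads out to
\[
\cE=\cE_0\to\cE_1\to\ldots\to\cE_m\to\cX,
\]
where the last arrow is still proper and the others are still principal
bundles under $G_a$ or $G_m$. Since the class group of $K$ is finite, we
also have $\Pic(\OS)=0$ for $S$ large. Fix such an $S$.

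Let $x\in\cX(\OS)$ and choose a $K$-point of $E_m$ above it. The scheme
$x^*\cE_m$ is proper over the Dedekind ring $\OS$. By the valuative
criterion our $K$-point extends to a point $y_m\in\cE_m(\OS)$ above $x$.

Suppose that $y_j\in\cE_j(\OS)$ has been found and $j\ge1$. Then
$y_j^*\cE_{j-1}$ is a principal bundle over $\Spec\OS$ under $G_a$ or
$G_m$. Such bundles are classified by $H^1$ of the structure sheaf, which
vanishes on an affine scheme, respectively by $\Pic(\OS)=0$. So there is
a section, that is, a point $y_{j-1}\in\cE_{j-1}(\OS)$ above $y_j$. The
point $y_0$ is the required lift of $x$.
\end{proof}

\section{Dense subgroups}
Let $k$ be a finite extension of ${\mathbb Q}_p$ and $G$ an algebraic
$k$-group with Lie algebra $\g$. We recall the exponential map of the
$p$-adic Lie group $G(k)$ (\cite[Chapter~III, \S7.2]{Bou}). It is an
analytic isomorphism from a small open additive subgroup
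$\Lambda\subset\g$ onto a neighbourhood of $1$. Its differential at $0$
is the identity, and $\exp(n\xi)=\exp(\xi)^n$ for $\xi\in\Lambda$ and
$n\in\Z$.

\begin{proposition}\label{gamma}
For every algebraic group $G$ over a number field $K$, the group
$G(\bar K)$ has a finitely generated Zariski dense subgroup.
\end{proposition}
\begin{proof}
Let $k$ be the completion of $K$ at a place above a prime $p$, embed
$\bar K$ in $\bar k$ over $K$, and put $d=\dim G$. Choose an \'etale
$K$-morphism $t$ from a Zariski neighbourhood of $1$ to $\A^d$. By the
inverse function theorem we may shrink $\Lambda$ so that $t\circ\exp$ is
a homeomorphism from $\Lambda$ onto an open subset of $k^d$. Now $K^d$ is
dense in $k^d$, and the fibers of $t$ above points of $K^d$ are finite
$K$-schemes. Hence the $\xi$ with $\exp\xi\in G(\bar K)$ are dense in
$\Lambda$. In particular they include a basis $\xi_1,\ldots,\xi_d$ of
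$\g$.

Let $H\subset G_k$ be the Zariski closure over $k$ of the group generated
by the points $\gamma_i=\exp\xi_i$. If a regular function $\varphi$ near
$1$ vanishes on $H$, then
\[
d\varphi_1(\xi_i)
=\lim_{n\to\infty}\frac{\varphi(\exp(p^n\xi_i))}{p^n}
=\lim_{n\to\infty}\frac{\varphi\bigl(\gamma_i^{p^n}\bigr)}{p^n}=0 .
\]
So the tangent space of $H$ at $1$ is all of $\g$. As an algebraic group
in characteristic zero, $H$ is smooth. Thus $\dim H=d$ and $H$ contains
$G^0_k$. The closure of a set of rational points is compatible with field
extension, so over $\bar K$ too the closure of
$\langle\gamma_1,\ldots,\gamma_d\rangle$ contains $G^0$. It remains to
add one generator from each connected component of $G_{\bar K}$.
\end{proof}

\section{Integral sets in fiber bundles}
We can now conclude.

\begin{proof}[Proof of Theorem~\ref{main}\,b)]
By Proposition~\ref{gamma} there is a Zariski dense subgroup
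$\Gamma=\langle\gamma_1,\ldots,\gamma_r\rangle$ of $G(\bar K)$. Choose a
finite extension $K'/K$ over which the $\gamma_i$ are defined, the
subgroups of Lemma~\ref{chain} exist, and $\pi$ is Zariski locally
trivial. By base change of a model, $R$ is still integral over $K'$.

We now work over $K'$, and extend $\pi$ to models $\cE\to\cX$. For $S$
large the following hold:
\begin{enumerate}
\item $R\subset\cX(\OS)$, because $R$ is integral;
\item $\cE(\OS)\to\cX(\OS)$ is surjective, by Proposition~\ref{lift};
\item each of the $r$ automorphisms $e\mapsto e\cdot\gamma_i$ of $E$
extends to an automorphism of $\cE$, by spreading out.
\end{enumerate}
Fix such an $S$ and put
\[
R'=\cE(\OS)\cap\pi^{-1}(R).
\]
This is an integral subset of $E(K')$. By (1) and (2) we have
$\pi(R')=R$, and by (3) we have $R'\cdot\Gamma=R'$. Lemma~\ref{closure}
now gives $\overline{R'}=\pi^{-1}\bigl(\overline R\bigr)$.
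\end{proof}

\end{document}
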